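# A (6/5+ε)-Approximation for Two-Vertex Connectivity in Bounded-Degree Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the 2-Vertex-Connected Spanning Subgraph problem (2VCSS), we seek a spanning subgraph with as few edges as possible that stays connected when any one vertex is deleted. The edge version of the problem can now be approximated within a factor below $5/4$, while the best published ratio for the vertex version is about $1.32$. We give a deterministic $(6/5+\varepsilon)$-approximation for 2VCSS that runs in time $f(\Delta,\varepsilon)\,n^{O(1)}$, where $\Delta$ is the maximum degree. The algorithm is a local search. It uses no 2-edge cover, and the analysis compares its output directly with an optimal solution.

## 1 Introduction

A basic task in survivable network design is to keep a network connected after one failure using as few links as possible. If links may fail, this is the 2-Edge-Connected Spanning Subgraph problem (2ECSS). If nodes may fail, it is 2VCSS. The input of 2VCSS is a 2-vertex-connected (2VC) graph $G=(V,E)$ on $n$ vertices, which we may take to be simple. The goal is a 2VC spanning subgraph $\mathrm{OPT}$ whose number of edges $\mathrm{opt}=\mathrm{opt}(G)$ is minimum. Both problems are APX-hard [CL99], even when the maximum degree is 3 [CKK02].

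For 2VCSS, the ratio $5/3$ of Khuller and Vishkin [KV94] was lowered to $3/2$ [GVS93, CT00], then to $10/7$ [HV17], and then to $4/3$ [BGJ23]. Jabal Ameli, Kobayashi, and Noguchi [JKN26] recently reached $95/72+\varepsilon$. We know of no better published ratio for graphs of maximum degree $\Delta$ when $\Delta$ is an arbitrary constant.

These ratios are well above the $5/4$ obtained for 2ECSS by Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli, and Lindermayr [BGG+25]. Their algorithm contracts small 2-edge-connected subgraphs, and such contractions can hide cut vertices. We take a different route.

**Theorem 1.** *There is a deterministic algorithm that, given $\varepsilon>0$ and a 2VC graph of maximum degree $\Delta$, computes a $(6/5+\varepsilon)$-approximate solution to 2VCSS in time $f(\Delta,\varepsilon)\,n^{O(1)}$.*

The running time is polynomial for every fixed $\Delta$ and $\varepsilon$, although $f$ is very large. The theorem falls short of a polynomial-time improvement on graphs of unbounded degree, for either problem. The main obstacle is Lemma 7, whose error term grows with the degrees of cut vertices.

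### 1.1 Related Work

For 2ECSS, the ratio $4/3$ [SV14, HVV19] was improved in [GGJ23, KN23] before [BGG+25] reached $5/4$. Hommelsheim, Lindermayr, and Liu [HLL26] went slightly below $5/4$. As reported in [HK26], an algorithm of Jabal Ameli combined with the approximation scheme of Noguchi and Terao [NT26] gives $59/48+\varepsilon$. The algorithms from [GGJ23] onwards all start from a 2-edge cover and repair it.

We use several known ideas:

- Splitting an instance along a small cut, and accounting with credits, are standard in this line of work [GGJ23, BGG+25, HLL26].
- Local search has been analyzed against an optimum for $(1,2)$-TSP [BK06] and for restricted 2-matchings [NT26].
- Our rerouting step is a form of Pósa's rotation [Pós76], and our necklaces are the polygons of Tutte's decomposition [Tut66].
- Lemma 4 traces the dependencies of a local process, as is done for constant-time algorithms [NO08].

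## 2 Overview of our Approach

We identify a set $F\subseteq E$ with the graph $(V,F)$. For $X\subseteq V$, let $\Gamma_F(X)$ be the set of vertices outside $X$ that have an $F$-neighbor in $X$. An edge *touches* $X$ if it has an endpoint in $X$. A *block* is a bridge or a maximal 2VC subgraph. An *end-block* is a block with exactly one cut vertex. Distances are measured in $G$.

Assume $\Delta\ge3$ and $\varepsilon\le 1/2$, and set
$$t=\lceil 1/\varepsilon\rceil,\qquad s=\Delta t^3,\qquad k=4\Delta2^\Delta t^4,\qquad m=t\Delta^{3k+2},\qquad \delta=\frac{\varepsilon}{\Delta m}.$$
The notation $O(\cdot)$ hides absolute constants only.

The first step is to require connectivity only at a bounded scale.

**Definition 2.** A nonempty set $X$ *violates* $F$ if

1. $|X|\le k$ and $|\Gamma_F(X)|\le1$, or
2. $|X|\le 3k$ and $\Gamma_F(X)=\emptyset$.

We call $F$ *locally 2VC* if no set violates it.

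If $X$ violates $F$, then so does every component of $F[X]$. Adding edges preserves being locally 2VC. When $n>3k$, every 2VC spanning subgraph is locally 2VC. The following reduction is proved in Appendix A.

**Lemma 3.** *Suppose that, in every 2VC graph with $n>3k$ and maximum degree at most $\Delta$, we can find a locally 2VC edge set of size at most $\frac65\mathrm{opt}+O(\varepsilon n)$ in time $f(\Delta,\varepsilon)n^{O(1)}$. Then, in every 2VC graph of maximum degree at most $\Delta$, we can find a 2VC spanning subgraph within size and time bounds of the same form.*

Assume from now on that $n>3k$. A change to an edge set has *radius $r$ around $c$* if all endpoints of the changed edges are within distance $r$ of the vertex $c$.

**The algorithm.** Start with $E$. While a change of radius $R$ around some vertex gives a smaller locally 2VC set, apply it. Here $R=R(\Delta,\varepsilon)$ is the constant from Lemma 4. Call the result $H_0$.

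The second step takes place only in the analysis. We move $H_0$ towards a fixed optimum $\mathrm{OPT}$ without changing its size.

A *step at $c$* is a change of radius $2m$ around $c$ that turns a locally 2VC set $F$ into another one and decreases the pair $(|F|,\,|F\setminus\mathrm{OPT}|)$ lexicographically. A vertex is *active* if there is a step at it. The next lemma is proved in Appendix B.

**Lemma 4.** *For a suitable constant $R$, there is a locally 2VC set $H$ with $|H|=|H_0|$ that has at most $\delta n$ active vertices.*

Fix this $H$ and write $\Gamma=\Gamma_H$. We distinguish three kinds of edges:

- the *common* edges $H\cap\mathrm{OPT}$;
- the *bad* edges $D=H\setminus\mathrm{OPT}$;
- the *missing* edges $M=\mathrm{OPT}\setminus H$.

The third step bounds $|H|-\mathrm{opt}=|D|-|M|$ in two ways. The first bound comes from replacing $H$ by $\mathrm{OPT}$ on one small region at a time. It is good when few missing edges join different regions. We prove it in Appendix C.

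**Lemma 5 (Region Bound).** *There is a set $M_\times\subseteq M$ with the following properties.*

1. *$|D|-|M|\le |M_\times|+O(\varepsilon n)$.*
2. *If $H[X]$ is connected, $|X|\le k$, and $|\Gamma(X)|=2$, then no edge of $M_\times$ has one endpoint in $X$ and the other in $X\cup\Gamma(X)$.*

The second bound is a credit argument that never uses the edges of $M_\times$. It is the main part of the analysis and is given in Section 3.

**Lemma 6 (Credit Bound).** $4(|D|-|M|)\le \mathrm{opt}-|M_\times|+O(\varepsilon n)$.

*Proof of Theorem 1.* Adding the two bounds gives $5(|H_0|-\mathrm{opt})\le\mathrm{opt}+O(\varepsilon n)$. The local search makes at most $|E|$ improvements. To find one, it inspects $n$ balls whose sizes depend only on $\Delta$ and $\varepsilon$. Now apply Lemma 3, use $\mathrm{opt}\ge n$, and rescale $\varepsilon$. ∎

## 3 The Credit Bound

An *end* is a pair $(e,u)$ in which $e=uv\in H$. A *side* of $(e,u)$ is a set $X$ such that

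- $u\in X$, $v\notin X$, and $|X|\le k$;
- $H[X]$ is connected;
- $\Gamma_{H-e}(X)$ consists of a single vertex.

We call this vertex the *gate* of $X$. It differs from $v$ because $X$ does not violate $H$. An end is *guarded* if it has a side, and *free* otherwise.

Suppose that a set of at most $k$ vertices is connected in $H-e$ and has at most one neighbor in $H-e$. Since it does not violate $H$, it is a side of an end of $e$. Consequently, if $e$ is not a bridge and both its ends are free, then $H-e$ is locally 2VC and the endpoints of $e$ are active.

### 3.1 Sides and Necklaces

Every end-block of $H$ has more than $k$ vertices besides its cut vertex. Hence there are at most $n/k$ end-blocks. Let $P$ be the set of their cut vertices.

We make each component $K$ of $H$ into a 2VC graph $K^+$. If $K$ has no cut vertex, let $K^+=K$. Otherwise, in each end-block of $K$, *mark* one neighbor of its cut vertex. Then add a new vertex adjacent to all marked vertices of $K$. In both cases $K^+$ has more than $3k$ vertices.

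A side is *regular* if it contains no marked vertex. A regular side has the same neighbors in $K^+$ as in $H$. A vertex is *regular* if every guarded end at it has a regular side.

**Lemma 7.** *There are $O(2^\Delta n/k)$ ends of each of the following kinds:*

*(a) free ends of bridges;*

*(b) guarded ends that have no regular side;*

*(c) free ends whose opposite end has an irregular side.*

*Proof.* For (a), let $(e,v)$ be an end of a bridge. Suppose that $v$ lies in exactly one other block $Q$, and that $Q$ has at most $k$ vertices and exactly two cut vertices. Deleting the other cut vertex from $Q$ then leaves a side of $(e,v)$.

So if $(e,v)$ is free, then in the block forest $v$ has degree at least 3, or is adjacent to a block of degree at least 3, or is adjacent to a block with more than $k$ vertices. This forest has at most $n/k$ leaves and at most $n/k$ blocks with more than $k$ vertices. The degrees of all the nodes just listed therefore sum to $O(n/k)$.

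For (b) and (c), let $X$ be a side containing the marked vertex of an end-block $Q$. Let $x\in P$ be the cut vertex of $Q$. We claim that $x\in\Gamma(X)$. Otherwise $x\in X$. Since $Q$ is 2VC and has at least $k+2$ vertices, both neighbors of $X$ lie in $Q$. Then $X$ contains all vertices of the component outside $Q$. These include more than $k$ vertices of another end-block, which is impossible.

At most $\Delta|P|$ edges touch $P$, so it remains to count sides whose gate is some $x\in P$. Fix $x$, and group these sides by their nonempty intersection with $\Gamma(\{x\})$. There are at most $2^\Delta$ groups.

Let $X$ and $X'$ be distinct sides in one group, belonging to the ends $(e,u)$ and $(e',u')$, where $e=uv$. The only edge that leaves $X$ and avoids $x$ is $e$, and likewise for $X'$ and $e'$. Suppose that neither set contains the other. By connectivity, $X$ contains both endpoints of $e'$, and $X'$ contains both endpoints of $e$. Then $u'$ is the only neighbor of $X\setminus X'$, so this set violates $H$.

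Hence each group is nested. If $X\subsetneq X'$, then $X'\setminus X$ is connected, and the only edges leaving it are $e$ and $e'$. It is therefore a side of both $(e',u')$ and $(e,v)$. Thus only the smallest member of a group can be an inclusion-minimal side of its end, which gives (b). Only the largest member can have a free opposite end, which gives (c). ∎

Let $e$ be an edge of $K^+$ such that $K^+-e$ has a cut vertex. The blocks of $K^+-e$ form a path between the endpoints of $e$. Together with $e$ they form a cyclic sequence, the *necklace* of $e$. We call its members *pieces*. A piece is a *link* if it is a single edge, and otherwise it is 2VC. A *joint* is a vertex shared by two consecutive pieces. All links of a necklace have that same necklace.

A regular side of $(e,u)$ is a stretch of the necklace of $e$. It consists of the vertices of some consecutive pieces, starting at $u$ and leading away from $e$, with the last joint removed. That joint is its gate. Call a piece *small* if it has at most $k+2$ vertices. A regular side meets only small pieces of its necklace.

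**Lemma 8.** *Two distinct necklaces of $K^+$ can be named $\mathcal N$ and $\mathcal N'$ so that the following holds. All small pieces of $\mathcal N'$ lie inside one piece of $\mathcal N$, and all joints of $\mathcal N$ lie in a piece of $\mathcal N'$ that is not small.*

*Proof.* Let $e'$ be a link of $\mathcal N'$. It lies in a 2VC piece $\Pi$ of $\mathcal N$. The graph $\Pi-e'$ contains a path between the two joints of $\Pi$. This path and the other pieces of $\mathcal N$ form a 2VC subgraph of $K^+-e'$, so they lie in one piece $\Pi'$ of $\mathcal N'$.

Thus every piece of $\mathcal N$ other than $\Pi$ lies in $\Pi'$. The pieces of a necklace partition the edges, so every piece of $\mathcal N'$ other than $\Pi'$ lies in $\Pi$. Together, $\Pi$ and $\Pi'$ contain more than $3k\ge 2k+4$ vertices. By symmetry we may assume that $\Pi'$ is not small, and both claims follow. ∎

A *branch vertex* is a vertex of degree at least 3 in $H$.

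**Corollary 9.** *Let $b$ be a regular vertex.*

*(a) If $b$ is a branch vertex, then at most one end at $b$ is guarded.*

*(b) If $b$ lies in a regular side and is a joint between two 2VC pieces of that side's necklace, then no end at $b$ is guarded.*

*Proof.* By Lemma 8, there is at most one necklace that has $b$ as a joint lying in one of its regular sides. The edge of every guarded end at $b$ is a link of this necklace. If both pieces at $b$ are links, then $b$ has degree 2. If neither is a link, then no end at $b$ is guarded. ∎

### 3.2 The Credit Scheme

We assign credits as follows.

1. Each common edge with two guarded ends receives one credit.
2. Each edge of $M\setminus M_\times$ receives one credit.
3. Each branch vertex receives one credit for every missing edge at it, and one for every guarded end of a common edge at it.
4. A branch vertex that is irregular or has no guarded end receives two further *spare* credits.

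An edge of $\mathrm{OPT}$ *carries* its own credit, if it has one, and also the credits that rule 3 gives on its account. Let $\gamma$ be the number of guarded ends of bad edges.

**Lemma 10.** *The total number of credits is at most $\mathrm{opt}-|M_\times|+4|M|-2\gamma+O(\varepsilon n)$.*

*Proof.* For a vertex $b$, define:

- $c_b$, the number of free ends of common edges at $b$;
- $\mu_b$, the number of missing edges at $b$;
- $\gamma_b$, the number of guarded ends of bad edges at $b$.

Put $a_b=c_b+2\mu_b-2\gamma_b$. We compare the credits of $b$ with $a_b$, using that $b$ has at least two edges in $\mathrm{OPT}$.

If $b$ has degree 2 in $H$, then $\mu_b\ge\gamma_b$. So $a_b\ge0$, while $b$ has no credits.

If $b$ is a regular branch vertex, then Corollary 9(a) leaves three cases.

- No end at $b$ is guarded. Then $c_b+\mu_b\ge2$, and $b$ has $\mu_b+2\le a_b$ credits.
- The guarded end belongs to a common edge. Then $c_b+\mu_b\ge1$, and $b$ has $\mu_b+1\le a_b$ credits.
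- The guarded end belongs to a bad edge. Then $c_b+\mu_b\ge2$, and $b$ has $\mu_b\le a_b$ credits.

An irregular branch vertex has at most $a_b+3\Delta+2$ credits. By Lemma 7(b), these additive terms sum to $O(\varepsilon n)$. The vertices therefore hold at most $\sum_b c_b+4|M|-2\gamma+O(\varepsilon n)$ credits.

An edge with two free ends is a bridge or has active endpoints, so there are $O(\varepsilon n)$ such edges. Hence $\sum_b c_b$ and the credits of rule 1 add up to at most $|H\cap\mathrm{OPT}|+O(\varepsilon n)$. Rule 2 contributes $|M|-|M_\times|$. ∎

It remains to find two credits for almost every free end of a bad edge.

### 3.3 Free Ends of Bad Edges

Let $h=uv$ be a bad edge whose end $(h,v)$ is free. Call this end *ordinary* if $h$ is not a bridge, $v$ is not active, and all sides of $(h,u)$ are regular. By Lemmas 4 and 7, all but $O(\varepsilon n)$ free ends of bad edges are ordinary.

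Fix an ordinary end $(h,v)$. Since $v$ is not active, $(h,u)$ is guarded. Its sides are nested. Let $U$ be the largest one, which we call the *chain* of $(h,v)$, and let $z$ be its gate. The blocks of $J=H[U\cup\{z\}]$ are the consecutive pieces of the necklace from $u$ to $z$.

An *exit* is an edge of $G$ from $U$ to a vertex outside $U\cup\{z\}$. The only exit in $H$ is $h$.

A graph $J'$ on $U\cup\{z\}$ is *admissible* if both of the following hold.

- Either $J'=J$, or $J'$ arises from $J$ by deleting one edge and adding one missing edge.
- $J'$ is connected, its blocks form a path, and $z$ is a non-cut vertex of the last block.

The *tip* of $J'$ is the vertex set of its first block without the cut vertex. If $J'$ has only one block, its tip is $U$.

**Lemma 11 (Rerouting Lemma).** *Let $J'$ be admissible. Then no edge of $\mathrm{OPT}$ is an exit from its tip. Moreover, if a bad edge was deleted to form $J'$, then $u$ is not in the tip.*

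*Proof.* Suppose otherwise. Let $o$ be an exit from the tip, chosen in $\mathrm{OPT}$ for the first claim and equal to $h$ for the second. Form $H'$ from $H-h$ by replacing $J$ with $J'$ and adding $o$. Then $|H'|=|H|$, and $H'$ has fewer bad edges than $H$. We show that $H'$ is locally 2VC. This makes $v$ active, a contradiction.

Since $h$ is not a bridge and $J'$ is connected, no component of $H$ is split. So consider a nonempty set $X$ with $|X|\le k$ and $|\Gamma_{H'}(X)|\le1$.

**(a) $X\subseteq U$.** The set $X$ has exactly one neighbor in $J'$. It is therefore an initial part of the path of blocks, and it contains the tip. The edge $o$ gives it a second neighbor.

**(b) $X\not\subseteq U$ and $z\notin X$.** In $H-h$, the set $X\setminus U$ has no neighbor in $U$, so it has at most one neighbor altogether. Any component of it is then a side of $(h,v)$. But this end is free.

**(c) $z\in X$ and $U\not\subseteq X$.** Since $J'$ is connected, $X$ has an $H'$-neighbor in $U$. The set $X\cup U$ has at most $2k$ vertices, so some edge of $H-h$ leaves it. This edge does not touch $U$, so it lies in $H'$ and gives $X$ a second neighbor.

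**(d) $U\cup\{z\}\subseteq X$.** The component of $(H-h)[X]$ containing $U\cup\{z\}$ has at most one neighbor in $H-h$. It is a side of $(h,u)$ larger than $U$, which is impossible. ∎

A *chord* of $U$ is a missing edge with one endpoint in $U$ and the other in $U\cup\Gamma(U)$, such that no piece of the necklace contains both endpoints. The chain $U$ *owns* the credits of

- its chords;
- the common links with both endpoints in $U$;
- the joints that lie in $U$.

Every chord has a credit, by Lemma 5(2). If an end of a link lies in $U$, then it is guarded by the part of $U$ on that side of the link. So a common link with both endpoints in $U$ has a credit. Also, an edge of $\mathrm{OPT}$ that leaves a 2VC piece at a joint in $U$ carries a credit at that joint, provided the edge is missing or a link.

Two ordinary ends are *twins* if they have the same chain. The twin of $(h,v)$, if it exists, is $(h',z)$, where $h'=u'z$ is the last block of $J$. Lemma 11 applies to it symmetrically.

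**Lemma 12.** *The chain of an ordinary end owns at least two credits. The chain of a pair of twins owns at least four.*

*Proof.* The graph $J$ has at least two blocks. Otherwise its tip would be $U$, and Lemma 11 would make $z$ the only neighbor of $U$ in $\mathrm{OPT}$.

Delete all links from $J$, and call the resulting components *beads*. A bead is *simple* if it is a single vertex or a single piece. A bead that is not simple contains a joint between two 2VC pieces. This joint lies in $U$, and it has two spare credits by Corollary 9(b) and rule 4.

We use the following observation.

> (★) Let $Z\subseteq U$ be a simple bead. Suppose that either $Z$ is a piece and $Z$ minus one of its joints is the tip of an admissible graph, or $Z$ is a vertex that forms such a tip and has no common edge to $z$. Then every edge of $\mathrm{OPT}$ leaving $Z$ carries a credit owned by $U$.

Indeed, an edge that leaves a 2VC piece at a joint carries a credit at that joint. Any other edge starts in the tip, so it is not an exit. It is therefore a chord, or a common link with both endpoints in $U$.

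Now we prove the first claim. If the bead containing $u$ is not simple, we have two spare credits. If it is simple, then (★) applies with $J'=J$, and at least two edges of $\mathrm{OPT}$ leave the bead.

For the second claim, let $Z_1\ni u,\dots,Z_\ell\ni u'$ be the beads inside $U$, in order. Both $h$ and $h'$ are bad, so no common edge leaves $U$.

**(a) Some bead is not simple.** This gives two spare credits. If $Z_1$ or $Z_\ell$ is simple, then (★) gives two more. If there are two joints between 2VC pieces, we have four spare credits.

In the remaining case, $U$ consists of two 2VC pieces $Q$ and $Q'$ with a common joint $x$. Since $\mathrm{OPT}-x$ is connected, it has an edge leaving $U$, say from $Q-x$. It also has an edge leaving $Q'-x$. These two edges are distinct, and both are chords by Lemma 11. This gives four credits.

**(b) $\ell=1$ and $Z_1$ is simple.** Since $J$ has at least two blocks, $Z_1$ is a 2VC piece with joints $u$ and $u'$. By Lemma 11, an edge of $\mathrm{OPT}$ that leaves $U$ from $U\setminus\{u'\}$ ends at $z$. One that leaves from $U\setminus\{u\}$ ends at $v$. As $v\ne z$, the only possible edges are $uz$ and $u'v$, and both must be in $\mathrm{OPT}$. Each is a chord and also carries a credit at a joint. This gives four credits.

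**(c) $\ell\ge2$ and all beads are simple.** By (★), every edge of $\mathrm{OPT}$ leaving $Z_1$ or $Z_\ell$ carries a credit. At least two edges of $\mathrm{OPT}$ leave each of $Z_1$, $Z_\ell$, and $Z_1\cup Z_\ell$.

Suppose that $U$ owns fewer than four credits. Then there are exactly three such edges: an edge $g$ between $Z_1$ and $Z_\ell$, and edges $e,e'$ that leave $Z_1\cup Z_\ell$ from $Z_1$ and from $Z_\ell$, respectively. Each of them carries exactly one credit. The edge $g$ has a credit of its own, so neither of its endpoints is a joint of a 2VC piece.

**(c.1) $\ell\ge3$.** Delete the link between $Z_{\ell-1}$ and $Z_\ell$ from $J$, and add $g$. The result is admissible, with the beads in the order $Z_{\ell-1},\dots,Z_1,Z_\ell,\{z\}$. By (★), every edge of $\mathrm{OPT}$ leaving $Z_{\ell-1}$ carries a credit. These edges must therefore be exactly $e$ and $e'$. But then no edge of $\mathrm{OPT}$ leaves $Z_1\cup Z_{\ell-1}\cup Z_\ell$, a contradiction.

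**(c.2) $\ell=2$ and $g$ is a chord.** The link between $Z_1$ and $Z_2$ is bad, since otherwise it would be a fourth edge. Replacing this link by $g$ gives an admissible graph whose tip contains $u$. This contradicts Lemma 11.

**(c.3) $\ell=2$ and $g$ is the link.** Both beads are then single vertices, so $U=\{u,u'\}$. Lemma 11 gives $e=uz$ and $e'=u'v$. Replacing $h'$ by $uz$ in $J$ yields the admissible path $u'uz$. The edge $e'$ is an exit from its tip, again contradicting Lemma 11. ∎

### 3.4 Proof of Lemma 6

We determine when the chains $U,U'$ of two ordinary ends $(h,v),(h',v')$ can own the same credit. They must lie in the same component of $H$.

Suppose first that their necklaces differ, and name them as in Lemma 8, with $U'$ belonging to $\mathcal N'$. Then $U'\cup\Gamma(U')$ lies in one piece of $\mathcal N$, so the chains share no chord. The set $U'$ contains no joint of $\mathcal N$, and distinct necklaces share no link. Hence no credit is shared.

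Suppose next that the necklaces coincide. If a credit is shared, then $U$ and $U'$ intersect or are adjacent, so $U\cup U'$ is a stretch of the necklace. It contains neither $v$ nor $v'$, because an end of a link is guarded whenever it lies in a chain of its necklace. Thus $U\cup U'$ is exactly the stretch between $h$ and $h'$. In particular, each ordinary end has at most one such partner.

If $|U\cup U'|\le k$, then maximality gives $U=U'$, and the two ends are twins. Otherwise, call the stretch $U\cup U'$ *long*.

We claim that distinct long stretches are disjoint. Within one necklace this holds because neither stretch contains one of the two joints that bound the other. Now let $A$ and $A'$ be long stretches of $\mathcal N$ and $\mathcal N'$, named as in Lemma 8. Then $A'$ consists of non-joint vertices of one piece of $\mathcal N$. If $A$ met $A'$, all these vertices would lie in a single chain. This would give $|A'|\le k$, a contradiction.

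So there are at most $n/k$ long stretches, and we discard their ends. By Lemma 12, each remaining ordinary end can be given two credits, with no credit used twice. There are $2|D|-\gamma$ free ends of bad edges, so Lemma 10 gives
$$2(2|D|-\gamma)\le \mathrm{opt}-|M_\times|+4|M|-2\gamma+O(\varepsilon n).$$
This is the claimed inequality. ∎

# Appendix

## A A Reduction to Local Connectivity

**Lemma 13.** *Given a locally 2VC set $F$, we can find one of the following in polynomial time:*

*(a) a 2VC spanning subgraph with $|F|+O(\varepsilon n)$ edges;*

*(b) a partition $(A,B)$ of $V$ with at most $s$ edges of $G$ between the parts, such that $G[A]$ and $G[B]$ are connected and $|A|,|B|>k$.*

*Proof.* Add at most $n/k$ edges to make $F$ connected. We will only add edges, so $F$ always has at most $n/k$ end-blocks. It also has at most $n/t^2$ blocks with more than $t^2$ vertices.

A *run* is a sequence of $t$ consecutive blocks, each with at most $t^2$ vertices, such that these blocks and the cut vertices between them all have degree 2 in the block tree.

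Suppose that there is a run, and let $x$ be the cut vertex between its first two blocks. Let $A$ be the component of $F-x$ that meets the first block, and let $B=V\setminus A$. Both parts are connected. Each contains the non-cut vertices of an end-block, and so has more than $k$ vertices.

If at most $s$ edges of $G$ join $A$ and $B$, we have outcome (b). Otherwise one of these edges avoids the at most $t^3$ vertices of the run. Adding it merges all $t$ blocks of the run. This can happen at most $n/(t-1)$ times.

Eventually no run remains. The block tree has $O(n/t^2)$ nodes that are leaves, have degree at least 3, or are blocks with more than $t^2$ vertices. The paths between these nodes contain $O(t)$ blocks each, so there are $O(n/t)$ blocks in total. Since $G$ is 2VC, some edge of $G$ reduces the number of blocks as long as there is more than one. This gives outcome (a). ∎

*Proof of Lemma 3.* If $n\le3k$, solve the instance exactly. Otherwise run the assumed algorithm and apply Lemma 13. In outcome (a) we are done.

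In outcome (b), let $a_1b_1,\dots,a_jb_j$ be the edges between the parts, where $a_i\in A$ and $2\le j\le s$. Form $G_A$ from $G[A]$ by adding a cycle on new vertices $c_0,c_1,\dots,c_j$ and the edges $a_ic_i$. Define $G_B$ in the same way. Both graphs are simple, have maximum degree at most $\Delta$, and have fewer than $n$ vertices.

The edges of $\mathrm{OPT}$ inside $A$, together with the new edges, form a 2VC spanning subgraph of $G_A$. Indeed, in $\mathrm{OPT}$ each vertex of $A$ still reaches $B$ after we delete any other vertex of $A$, or any one edge $a_ib_i$. The same holds for $G_B$. Hence both graphs are 2VC, and
$$\mathrm{opt}(G_A)+\mathrm{opt}(G_B)\le\mathrm{opt}(G)+O(s).$$

Solve both instances recursively, obtaining $F_A$ and $F_B$. Each of $F_A[A]$ and $F_B[B]$ has at most $s$ components. Connect them using edges of $G[A]$ and $G[B]$, respectively, and add all edges $a_ib_i$.

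The result is 2VC. If a vertex $x\in A$ is deleted, then $B$ stays connected, and every other vertex of $A$ reaches some $a_i\ne x$ within $F_A[A]-x$. The case $x\in B$ is symmetric. The result has at most $|F_A|+|F_B|+O(s)$ edges.

Suppose that the recursion has $p\ge2$ leaves. Each leaf instance has more than $k$ vertices, and each split adds at most $2s+2$ vertices. Thus $pk\le n+(2s+2)p$, which gives $sp=O(\varepsilon n)$. Summing the guarantees over the leaves and the $O(s)$ terms over the splits proves the lemma. ∎

## B Moving Towards the Optimum

*Proof of Lemma 4.* Let $L=4m+3k$. Two steps *interact* if their centers are within distance $L$. A connected set of at most $3k$ vertices cannot be touched by changed edges of two steps that do not interact.

Start from $H_0$ and proceed in rounds, as long as more than $\delta n$ vertices are active. In each round, greedily choose at least $\delta n/\Delta^{L+1}$ active vertices at pairwise distance more than $L$. Fix one step at each of them, and apply these steps one after another. Every intermediate graph is locally 2VC, since a connected violating set would be affected by at most one step of the round.

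Suppose that no chosen step decreases the size. Then every step decreases the number of edges outside $\mathrm{OPT}$. The process therefore stops within $T=\lceil\Delta^{L+2}/\delta\rceil$ rounds, and its final graph is the required $H$.

Otherwise, let $\sigma$ be the first step that decreases the size. By the same count, it occurs within the first $T+1$ rounds. Let $\Sigma$ be the smallest set of steps that contains $\sigma$ and, with each of its steps, all earlier steps that interact with it. Steps of one round do not interact. So all centers of steps in $\Sigma$ are within distance $TL$ of the center of $\sigma$.

Apply only the steps of $\Sigma$ to $H_0$, in their original order. We claim that every graph obtained is locally 2VC. A connected set that first becomes violating at some step must be touched by an edge changed in that step. Every earlier step that changed an edge touching this set interacts with the current step, and so belongs to $\Sigma$. The edges touching the set are therefore the same as in the full process, where the set was not violating. This proves the claim. For the same reason, each step adds and deletes the same edges as in the full process.

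All steps of $\Sigma$ except $\sigma$ preserve the size. Together, the steps of $\Sigma$ thus improve $H_0$ by a change of radius $TL+2m$. With $R=TL+2m$, this is impossible. ∎

## C The Region Bound

*Proof of Lemma 5.* Call a set $X$ *weak* if $H[X]$ is connected, $|X|\le m$, and $|\Gamma(X)|\le2$. Let $W$ be the union of all weak sets.

Let $X$ and $Y$ be connected sets with at most two neighbors each, and suppose that they intersect or are adjacent. Then $X\cup Y$ also has at most two neighbors. This is clear if one set contains the other. Otherwise each set contains a neighbor of the other.

It follows that each component $K$ of $H[W]$ can be built by adding one weak set at a time, so that every intermediate set has at most two neighbors. In particular, $|\Gamma(K)|\le2$.

Call $K$ *large* if $|K|>m-3k$. For each large $K$, select intermediate sets, ending with $K$, whose sizes increase by at most $2m$ each time, and by at least $m$ each time except possibly the last. Let $S$ consist of the neighbors of all selected sets. Then $|S|=O(n/m)$.

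An edge is *near $S$* if it has an endpoint within distance $3k$ of $S$. By the choice of $m$, only $O(\varepsilon n)$ edges are near $S$.

The *regions* are the components of $H[W\setminus S]$. Each has at most $2m$ vertices. A region is either a component of $H[W]$ that is not large, or it has all its neighbors in $S$. Let $M_\times$ consist of the missing edges that join two different regions and are not near $S$.

**Property 2.** Let $X$ be as in the statement, so that $X$ is weak. If $X\cup\Gamma(X)$ meets $S$, then every edge touching $X$ is near $S$. Otherwise $X$ lies in one region, and each neighbor of $X$ lies in that region or outside $W$. In both cases, no edge of the stated kind belongs to $M_\times$.

**Property 1.** For a region $U$, let $M_U$ be the set of missing edges touching $U$. Let $D_U$ be the set of bad edges that touch $U$ and are not near $S$. We claim that
$$F=(H\setminus D_U)\cup M_U$$
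is locally 2VC.

Suppose that $X$ violates $F$, with $F[X]$ connected. Since $F$ contains all edges of $\mathrm{OPT}$ that touch $U$, we have $X\not\subseteq U$. Let $Y$ be a component of $H[X\setminus U]$. Then $\Gamma(Y)\setminus U\subseteq\Gamma_F(X)$. Since $Y$ does not violate $H$, it must contain a neighbor of $U$. There are two cases.

- *$U$ is a component of $H[W]$ that is not large.* Then $U\cup Y$ is connected and has at most $m$ vertices. It has at most one neighbor from $\Gamma(U)$ and at most one from $\Gamma(Y)$. So it is weak, and $Y\subseteq W$. This contradicts that $U$ is a component of $H[W]$.
- *$\Gamma(U)\subseteq S$.* Then $X$ meets $S$, so all edges touching $X$ are near $S$. None of them was deleted, so $X$ violates $H$, a contradiction.

This proves the claim. Passing from $H$ to $F$ is a change of radius $2m$ around any vertex of $U$. Hence $|D_U|\le|M_U|$ whenever $U$ contains no active vertex.

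The regions that contain an active vertex are touched by at most $2m\Delta\delta n=O(\varepsilon n)$ edges. Every edge with a guarded end touches $W$. As shown in the proof of Lemma 10, only $O(\varepsilon n)$ edges have two free ends; that count does not use $M_\times$. So all but $O(\varepsilon n)$ bad edges lie in $D_U$ for some region $U$ with no active vertex.

Finally, a missing edge touches at most two regions. If it touches two, then it lies in $M_\times$ or is near $S$. Summing over the regions gives
$$|D|\le\sum_U|M_U|+O(\varepsilon n)\le|M|+|M_\times|+O(\varepsilon n).\qquad∎$$
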